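# Which Sparse Functions Can High-Dimensional Random Forests Learn?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polynomial convergence rates for Breiman's random forests in high dimensions have been proved under the sufficient impurity decrease (SID) condition. Chi, Vossler, Fan and Lv, who introduced it, asked what is actually necessary for consistency. We answer this question for sparse analytic regression functions of independent uniform features. The relevant condition is the staircase property: the relevant features can be ordered so that each one changes the conditional mean given its predecessors. Under this property, random forests with sample CART splits and any column subsampling fraction converge at a polynomial rate, even when the dimension grows like $\exp(n^\theta)$. Neither SID nor genericity of the regression function is needed. Without the property, the forests are inconsistent for binary responses and for additive noise with exponential tails. For binary responses we also identify their limit in all cases. Limitations, including an open case for Gaussian noise, are discussed.

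## 1. Introduction

Random forests [4] average regression trees whose splits are chosen greedily from a random subset of the features. They are routinely used with far more features than observations. A greedy split examines one feature at a time, however, and some sparse regression functions show it no signal. A basic problem is therefore to determine which sparse functions the algorithm can learn.

Most of the theory for the original algorithm gives sufficient conditions. Scornet, Biau and Vert [12] proved consistency for additive models in fixed dimension. Klusowski and Tian [9] extended this to high dimensions, at a logarithmic rate. Chi, Vossler, Fan and Lv [5] obtained polynomial rates under SID, which requires every cell to admit a split that removes a fixed fraction of the variance of the regression function in that cell. They noted that some quadratic functions violate SID. In their Remark 3 they asked for the necessary condition for consistency, and how far SID is from it. For binary features, Tan, Klusowski and Balasubramanian [15] showed that the merged staircase property of [1] is necessary, and that it is sufficient for a single tree when the coefficients are generic. To our knowledge, no counterpart is known for continuous features.

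Our main result is a dichotomy for analytic regression functions, a class that contains all polynomials. Every function with the staircase property is learned at a polynomial rate. Every other function is not learned at all, for binary responses or Laplace noise. There is no exceptional set of coefficients. SID turns out to be far from necessary. For example, $(x_1-z_1)(x_2-z_2)$ violates SID for every $z\in(0,1)^2$, yet it is learned unless $z=(1/2,1/2)$.

The difficulty is that a staircase function may have *traps*: cells on which it is nonconstant but no split reduces its variance. SID assumes that these do not exist. We prove instead that the algorithm avoids them, using two ideas.

First, a split on a feature merely restricts the marginal regression on that feature to a subinterval. By analyticity, a split driven by signal cannot destroy that signal.

Second, column subsampling also produces splits driven by noise. We show that these are unlikely to fall at the few places where they would create a trap. This requires an anti-concentration bound for the sample split point in a cell that was selected from the same data. We obtain it by resampling one feature inside a thin slab.

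**Table 1.** Results for CART splits when $p\gg n$.

| | Features | Condition | Rate | Matching necessity |
|---|---|---|---|---|
| [9] | General | Additivity | Logarithmic | No |
| [5, 10] | Bounded density | SID | Polynomial | No |
| [15] | Uniform binary | Generic staircase (single tree) | Polynomial | Up to genericity |
| Our work | Uniform continuous | Analytic staircase | Polynomial | Yes (Section 3.3) |

Section 2 describes the model and the algorithm, and Section 3 states the main results. Sections 4 and 5 treat the approximation and estimation errors. Section 6 discusses what remains open. The proofs are in the Supplement.

### 1.1. Notation

We write $|I|$ for the length of an interval and $|t|$ for the volume of a box $t=t_1\times\dots\times t_p$. Positive constants $C,c$ may change from line to line and do not depend on $n$, $p$ or the tree depth $k$.

The proofs involve a small number $\theta>0$, chosen after all other parameters. We write $\tilde O(x)$ for a quantity whose absolute value is at most $n^{C\theta}x$ for all large $n$, where $C$ does not depend on $\theta$.

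## 2. Random forests

### 2.1. Model setting and random forests algorithm

Let $(x_i,y_i)$, $i\le n$, be independent copies of $(X,Y)$, where $X$ is uniform on $[0,1]^p$. The conditional law of $Y$ given $X$ does not change with $n$ and depends only on $X_S$, where $S=\{1,\dots,s\}$. The regression function $m(x)=E(Y\mid X=x)$ depends on every feature in $S$. We also use $X$ for a test point independent of the sample.

Fix $b,\gamma_0\in(0,1]$. A tree of depth $k$ is grown on $\lceil bn\rceil$ observations drawn without replacement. At each cell of level less than $k$, a set $\Theta$ of $\lceil\gamma_0p\rceil$ features is drawn uniformly at random, and the cell is cut as described below. The tree predicts by the mean response $\bar y_t$ in the end cell $t$ that contains $X$.

The forest $\hat m$ averages any number of such trees, or takes the expectation over their randomization. Its risk is
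$$R_n=E\big(\hat m(X)-m(X)\big)^2 .$$
This is the algorithm of [5], except that we leave a cell with one observation uncut.

### 2.2. CART-split criterion

A cut $(j,u)$ divides $t$ into $t\cap\{x_j<u\}$ and $t\cap\{x_j\ge u\}$. Let these contain $N_L$ and $N_R$ observations, and put $N=N_L+N_R$. For an interval $I\subset t_j$ define
$$W(I)=\sum_{i:\ x_i\in t,\ x_{ij}\in I}(y_i-\bar y_t),\qquad W(u)=W(t_j\cap[0,u)).$$
The cut decreases the residual sum of squares by $Z(j,u)^2$, where
$$Z(j,u)=|W(u)|\sqrt{N/(N_LN_R)} .$$
We set $Z=0$ if $N_LN_R=0$. CART maximizes $Z$ over $j\in\Theta$ and over the observed values $u=x_{ij}$ in the cell with $N_LN_R>0$. Ties are broken by independent uniform marks attached to the pairs $(i,j)$.

Write $m_t=E(m(X)\mid X\in t)$. If the daughters $t',t''$ receive fractions $q$ and $1-q$ of $t_j$, the population version of $Z$ is
$$Z^*(j,u)=\sqrt{n|t|\,q(1-q)}\;|m_{t'}-m_{t''}| .$$

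### 2.3. Roadmap of the bias-variance decomposition

By Jensen's inequality, upper bounds on $R_n$ reduce to a single tree. Replacing $n$ by $\lceil bn\rceil$, we may assume that this tree uses the whole sample.

Let $t^0\supset t^1\supset\cdots$ be the cells that contain $X$. The joint law of the sample, $X$ and this path is unchanged if all cells of level $\ell$ share one column set $\Theta_\ell$ and one set of marks. We use this version when studying the path.

Put $\Delta_k=\max_{j\in S}|t^k_j|$. For Lipschitz $m$,
$$R_n\le C\,E\Delta_k^2+2E(\bar y_{t^k}-m_{t^k})^2. \tag{1}$$
The second term is routine. Our main task is to show that every relevant side of the cell shrinks.

## 3. Main results

### 3.1. Definitions and technical conditions

For $A\subset S$ let $m_A=E(m(X)\mid X_A)$.

**Definition 1.** A feature $j\in S\setminus A$ is *visible from $A$* if $m_{A\cup\{j\}}\ne m_A$. Starting from the empty set, add visible features one at a time until none is left, and call the result $S^*$. The function $m$ has the *staircase property* if $S^*=S$.

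By independence, a feature visible from $A$ is visible from every larger set that does not contain it. Hence $S^*$ does not depend on the order of the additions, and the staircase property is equivalent to the following:
$$\text{every nonempty }B\subset S\text{ contains a feature visible from }S\setminus B. \tag{2}$$
This is the merged staircase property of [1], applied to the ANOVA decomposition of $m$.

**Condition 1.** The function $m$ is real analytic on a neighborhood of $[0,1]^S$.

**Condition 2.** For some $K>0$, $E(e^{|Y|/K}\mid X)\le2$.

**Condition 3.** We have $\mathrm{Var}(Y\mid X)\ge1/K$. Moreover, for each $j\in S$ and each interval $J\subset[0,1]$ there is a kernel $Q(dy\mid x_{-j})$, of mass at least $1-K|J|$, such that
$$P(Y\in dy\mid X=x)\ge Q(dy\mid x_{-j})\qquad\text{whenever }x_j\in J .$$

Condition 3 is needed only when $\gamma_0<1$. Under Condition 1, Conditions 2 and 3 hold for a binary response with $0<m<1$ on the closed cube. They also hold for $Y=m(X)+\varepsilon$ when the independent error is sub-exponential and has a density of bounded variation, such as a Gaussian, Laplace or uniform density.

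#### 3.1.1. Examples

**Example 1.** If every relevant feature has a nonconstant main effect $m_{\{j\}}$, then $m$ is a staircase function, whatever its interactions. This covers the standard benchmark
$$10\sin(\pi x_1x_2)+20(x_3-\tfrac12)^2+10x_4+5x_5 .$$
For any $m$, it also covers $m(x)+\sum_{j\in S}\beta_jx_j$ for all $\beta$ outside $s$ hyperplanes.

**Example 2.** With $v_j=x_j-\frac12$, write a quadratic as
$$m=\beta_0+\sum_j(\beta_jv_j+\beta_{jj}v_j^2)+\sum_{j<l}\beta_{jl}v_jv_l .$$
Join $j$ and $l$ when $\beta_{jl}\neq0$. Then $m$ is a staircase function exactly when each connected component of this graph contains some $j$ with $(\beta_j,\beta_{jj})\ne(0,0)$. The sign restrictions used in [5, Example 2] play no role.

**Example 3.** Let $m=(x_1-z_1)(x_2-z_2)$ with $z\in(0,1)^2$. Every square centered at $z$ is a trap, so SID fails. The staircase property holds unless $z=(\frac12,\frac12)$, which is the counterexample of [5, Remark 3].

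For continuous $m$, SID implies the staircase property. Indeed, if $S^*\neq S$, shrink the $S^*$-sides of the root cell to a point above which $m$ is nonconstant. The variance in the cell stays bounded below, while the best impurity decrease tends to zero.

### 3.2. Convergence rates

**Theorem 1.** *Assume Conditions 1 and 2, and let $m$ have the staircase property. Fix $b,\gamma_0\in(0,1]$ and $\tau\in(0,1)$. If $\gamma_0<1$, assume also Condition 3 and $p\ge n^a$ for some $a>0$. Then there are $\theta,c,C>0$ such that, for all large $n$, whenever $\log p\le n^\theta$ and $1\le k\le\tau\log_2n$,*
$$R_n\le Ce^{-ck}.$$
*In particular, $k=\lfloor\tau\log_2n\rfloor$ gives $R_n=O(n^{-c'})$ for some $c'>0$.*

The bias thus decays geometrically in the depth, as it does under SID. The exponent depends on $m$ and on the fixed parameters, and we have not optimized it.

### 3.3. Necessity of the staircase property

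The next two theorems require no smoothness.

**Theorem 2.** *Assume Condition 2. Let $B\subset S$ be such that, for each $j\in B$, $X_j$ is independent of $(Y,X_{S\setminus B})$. Then, for all $b$, $\gamma_0$ and $k$, including fully grown trees,*
$$\sqrt{R_n}\ge\|m-m_{S\setminus B}\|_2-2\Big(E\max_iy_i^2\cdot\frac{|B|\min(k,n)}{p-s+1}\Big)^{1/2}.$$
*If $Y$ takes two values, the hypothesis holds for $B=S\setminus S^*$.*

**Theorem 3.** *Assume Condition 2, and suppose that $P(|Y|>y\mid X)\ge e^{-Ky}$ for $y\ge K$. Let $n^a\le p\le n^{1/a}$ for some $a>0$, and fix $b$ and $\gamma_0$. There is $\tau_0>0$ such that, for every sequence of depths $k\le\tau_0\log_2n$,*
$$\liminf_nR_n\ge\|m-m_{S^*}\|_2^2 .$$

Together with Theorem 1, these give the dichotomy.

**Corollary 1.** *Assume Condition 1 and $n^a\le p\le n^{1/a}$. Let $Y$ be binary with $0<m<1$, or let $Y=m(X)+\varepsilon$ with independent Laplace noise. Fix $b$ and $\gamma_0$, and take $k=\lfloor\tau\log_2n\rfloor$ with $\tau>0$ sufficiently small. Then the following are equivalent:*

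1. *$m$ has the staircase property.*
2. *$R_n\to0$.*
3. *$R_n=O(n^{-c})$ for some $c>0$.*

In particular, the staircase functions are exactly the analytic functions that these forests learn under every response law satisfying Conditions 2 and 3. For binary responses we can also say what the forest estimates when the property fails.

**Corollary 2.** *Assume Condition 1, and let $Y$ be binary with $0<m<1$. For $n,p,k$ in the ranges of Theorem 1,*
$$E\big(\hat m(X)-m_{S^*}(X)\big)^2\le C(e^{-ck}+k/p).$$

**Remark 1.** Analyticity cannot be replaced by infinite differentiability. Let $\varphi$ and $\psi$ be nonzero smooth functions supported in $[0,\frac14]$ and $[\frac34,1]$ respectively, with $\int\varphi=0$. Let $Y$ be binary with
$$m=\tfrac12+\kappa\{x_1+\varphi(x_1)v_2+\psi(x_1)v_2v_3\}$$
for a small $\kappa>0$. This is a staircase function.

Take $\gamma_0=1$ and $n,p,k$ as in Corollary 1. By Lemma 2 below, with probability tending to one the root cut is the best cut on feature 1, and it lies near $\frac12$. That cut depends only on the responses and the first column. In the right daughter, each of $X_2$ and $X_3$ is independent of $(Y,X_1)$. The proof of Theorem 2 applies in this daughter and shows that the forest is inconsistent.

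### 3.4. Related works

The closest work is [15]. For binary features, its genericity assumption cannot simply be dropped. On $\{-1,1\}^p$, the first population split for the staircase function $2x_1+(1+x_1)x_2+x_2x_3$ leaves a pure interaction on $\{x_1=-1\}$. The upper bound in [15] uses genericity to verify SID and is stated for a single tree. By Theorem 1, the same polynomial is learned when the features are uniform on $[-1,1]$. Our proof of Theorem 2 adapts the idea in [15] of coupling the path of the test point with a symmetric one.

Rates under SID were sharpened in [10, 16], and [3] extends the condition to other splitting rules. Sufficient conditions for SID in additive models, including polynomial ones, are given in [10]. The class of functions without traps was used in [6] to prove consistency in fixed dimension. The distinction between dependence in mean and dependence in law, which appears in Theorem 2, also arises in the statistical query analysis of [8].

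Many of these papers allow dependent or discontinuous models, so Theorem 1 does not contain their results. Its contribution is to replace an assumption on all cells by an exact condition on the ANOVA decomposition.

## 4. Approximation theory

The aim of this section is the following bound.

**Proposition 1.** *Under the assumptions of Theorem 1, $E\Delta_k\le Ce^{-ck}$.*

### 4.1. Marginal signals

Let $\mathcal H$ be the family of functions obtained from some $\partial_jm$ in three steps: restrict it to a closed, possibly degenerate, box in $[0,1]^S$; rescale that box to the unit cube; and integrate out some of the variables. Up to rescaling, $\mathcal H$ is closed under restricting, fixing and averaging variables. Write $\|H\|$ for the supremum norm.

**Lemma 1.** *Under Condition 1 there are $C,c,r>0$ such that every nonzero $H\in\mathcal H$ has the following properties.*

1. *$\|\nabla H\|\le C\|H\|$.*
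2. *On a sub-box with all sides at least $\rho$, $\sup|H|\ge c\rho^r\|H\|$.*
3. *The set $\{|H|\le\eta\|H\|\}$ has measure at most $C\eta^c$.*

*If $H$ is univariate with primitive $\Phi$, then also:*

4. *For some $q\in(0,1)$, the averages of $\Phi$ over $[0,q]$ and $[q,1]$ differ by at least $c\|H\|/\sqrt{q(1-q)}$. In particular, $\operatorname{osc}\Phi\ge c\|H\|$.*
5. *For each real $y$ there is a set of at most $C$ points such that $|\Phi(u)-y|\ge cw^{r+1}\|H\|$ whenever $u$ is at distance at least $w$ from this set.*

Uniform inequalities of this kind are classical in real analytic geometry; see [7, 11]. We include a proof.

For $j\in S$, define the marginal regression and its *signal* by
$$\mu_j^t(u)=E\big(m(X)\mid X_j=u,\ X_{-j}\in t_{-j}\big),\qquad \omega_j(t)=\operatorname{osc}_{t_j}\mu_j^t .$$
We have $Z^*(j,u)=0$ for $j\notin S$. For $j\in S$, Lemma 1(4) gives
$$\omega_j(t)\ge c|t_j|\sup_{t_j}|(\mu_j^t)'|,\qquad \max_uZ^*(j,u)\ge c\sqrt{n|t|}\,\omega_j(t). \tag{3}$$
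In the other direction,
$$Z^*(j,u)\le\sqrt{n|t|\min(q,1-q)}\;\omega_j(t). \tag{4}$$

Call a cell *large* if $|t|\ge n^{-2\theta}$. Section 5 defines an event $\mathcal E$ of probability at least $1-n^{-10}$.

**Lemma 2.** *On $\mathcal E$, $|Z-Z^*|=\tilde O(1)$ for all cuts of all cells of level less than $\log_2n$.*

*Under Condition 1, there are also constants $\beta,c_0\in(0,1)$ and $C_0$ with the following property on $\mathcal E$. Suppose that such a cell $t$ is large and that*
$$\omega:=\max_{i\in\Theta\cap S}\omega_i(t)\ge n^{-1/2+C_0\theta}.$$
*Then CART cuts some $j\in S$, each daughter $t'$ receives a fraction at least $\beta$ of $t_j$, and $\omega_j(t')\ge c_0\omega$.*

### 4.2. Sample tree growing rule

For $j\in B\subset S$, let $g^t_{B,j}$ be the average of $\partial_jm$ over the sides $t_i$, $i\in B\setminus\{j\}$. It is a function of $x_j$ and $x_{S\setminus B}$. Put
$$D_B(t)=\max_{j\in B}\ \sup|g_{B,j}^t|,$$
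where the supremum is over the whole unit cube. This measures how visible the features in $B$ would be if the other relevant features were known exactly.

By (2), the staircase property says that $D_B(t^0)>0$ for every nonempty $B$. Since $(\mu_j^t)'=g^t_{S,j}$ is an average of $g^t_{B,j}$,
$$|t_j|\sup_t|g^t_{B,j}|\ge\omega_j(t). \tag{5}$$

Set
$$k_0=\lfloor\tfrac\theta2\log_2n\rfloor,\qquad \epsilon_1=\tfrac1{20},\qquad \epsilon_{i+1}=\frac{\epsilon_i}{10r+12}.$$
Call a cell *regular* if $|t|\ge n^{-\theta}$ and $D_B(t)\ge\frac12n^{-1/2+\epsilon_s}$ for all nonempty $B\subset S$.

**Proposition 2.** *Under the assumptions of Theorem 1 with $\gamma_0<1$, the cells $t^0,\dots,t^{k_0}$ are all regular with probability $1-O(n^{-c})$.*

The tree therefore stays detectably far from every trap. The proof rests on three lemmas about cuts made under weak signal. Each is stated under the assumptions of Proposition 2.

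**Lemma 3.** *There is $c_1>0$ such that, with probability $1-O(n^{-10})$, every large cell $t^\ell$ with $\ell<k_0$ receives a cut with $Z\ge c_1\sqrt{\log n}$. Under the assumptions of Theorem 3 instead, the same holds with $Z\ge c_1\log n$.*

**Lemma 4.** *With probability $1-O(n^{-c})$, no large cell $t^\ell$ with $\ell<k_0$ is cut on a feature in $S$ at a distance in $[n^{-3/4},n^{-\epsilon_s}]$ from the nearer end of that side.*

**Lemma 5.** *Fix $j\in S$ and $\epsilon\in\{\epsilon_1,\dots,\epsilon_s\}$. To each cell $t$ assign, measurably and without using the data, a set $\mathcal Z(t)\subset[0,1]$ of at most $C$ points. With probability $1-O(n^{-c})$, no large cell $t=t^\ell$ with $\ell<k_0$ and $\omega_j(t)\le n^{-1/2+\epsilon}$ receives a cut $(j,u)$ such that*

- *$u$ is at distance at least $n^{-\epsilon}$ from both ends of $t_j$, and*
- *$u$ is within $n^{-10\epsilon}$ of $\mathcal Z(t)$.*

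## 5. Upper bounds for statistical estimation error

We use a standard uniform bound, proved by a grid argument as in [5].

**Lemma 6.** *Let $(x_i,w_i)$ be i.i.d., with $x_i$ uniform and $E(|w_i|^l\mid x_i)\le l!\,v\kappa^l$ for all integers $l\ge1$, where $v\le2$. Put $L=(k+1)\log(np)$. With probability at least $1-n^{-20}$, every box $R$ that restricts at most $k+1$ coordinates satisfies*
$$\Big|\sum_iw_i1_R(x_i)-nE\{w_11_R(x_1)\}\Big|\le C\kappa\big(\sqrt{vn|R|L}+L\big).$$

Let $\mathcal E$ be the event on which $\max_i|y_i|\le\log^2n$ and this conclusion holds, with $k=\lfloor\log_2n\rfloor$, for the weights $1$, $y_i$ and $y_i^21\{|y_i|\le\log^2n\}$. Section B.4 adds further weights when $\gamma_0<1$.

Since $\log p\le n^\theta$, these deviations are $\tilde O(\sqrt{n|R|}+1)$. Truncation at $\log^2n$ changes expectations by $O(n^{-20})$, which we absorb without further mention.

**Lemma 7.** *For $k\le\log_2n$, $E(\bar y_{t^k}-m_{t^k})^2=\tilde O(2^k/n)$.*

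## 6. Discussions

For sparse analytic functions, the staircase property is what decides whether random forests learn in high dimensions. Traps may exist, but the sample algorithm avoids them, with or without column subsampling.

Three limitations should be stated. First, the features are independent and the sparsity is fixed. Since CART is invariant under increasing transformations, other continuous marginals are allowed when the transformed model satisfies our conditions. Second, the rate in Theorem 1 is not claimed to be minimax.

Third, necessity is incomplete for light-tailed additive noise. Theorem 1 covers Gaussian errors. So does Theorem 2 when the hidden features are hidden in law, as in $m=x_1+\cos2\pi(x_2+x_3)$. But we do not decide whether $(x_1-\frac12)(x_2-\frac12)$ can be learned under Gaussian noise. Cuts on irrelevant features select observations according to their responses, and might turn heteroscedasticity into marginal signal. Settling this would complete the picture for additive noise.

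# Supplement

## A. Proofs of main results

### A.1. Proof of Theorem 1

Combine (1), Proposition 1 and Lemma 7, noting that $\Delta_k^2\le\Delta_k$. For small $\theta$ and $k\le\tau\log_2n$, the variance term is at most $n^{-(1-\tau)/2}\le e^{-ck}$. ∎

### A.2. Proof of Proposition 2

The tree has at most $2^{k_0}$ cells at level $k_0$ and is independent of $X$. Hence
$$P(|t^{k_0}|<n^{-\theta})\le2^{k_0}n^{-\theta}\le n^{-\theta/2}. \tag{A.1}$$

We first identify the dangerous thresholds. Let $j\in B$ with $|B|\ge2$, and put $B'=B\setminus\{j\}$. For a cell $t$, choose measurably $i\in B'$ and a point $x^*$ with $|g^t_{B',i}(x^*)|=D_{B'}(t)$. Let $H$ be $g^t_{B',i}$ regarded as a function of $x_j\in[0,1]$, with the other variables fixed at $x^*$. Then $H\in\mathcal H$ and $\|H\|=D_{B'}(t)$. Let $\Phi$ be a primitive of $H$.

After a cut $(j,u)$, a daughter $t'$ has a $j$-side with endpoints $u$ and $e$, where $e$ is an endpoint of $t_j$. Since $g^{t'}_{B,i}(x^*)$ is the average of $H$ over this side,
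$$D_B(t')\ge|\Phi(u)-\Phi(e)| .$$
Apply Lemma 1(5) with $y=\Phi(e)$ for both endpoints $e$. This gives a set $\mathcal Z_{B,j}(t)$ of boundedly many points such that, for both daughters,
$$D_B(t')\ge cw^{r+1}D_{B\setminus\{j\}}(t)\qquad\text{if }\operatorname{dist}(u,\mathcal Z_{B,j}(t))\ge w. \tag{A.2}$$

Now work on the event where $|t^{k_0}|\ge n^{-\theta}$, Lemma 4 holds, and Lemma 5 holds for every $\mathcal Z_{B,j}$ with $\epsilon=\epsilon_{|B|}$. This event has probability $1-O(n^{-c})$. We show by induction on $\ell\le k_0$ that, for all nonempty $B$,
$$D_B(t^\ell)\ge n^{-1/2+\epsilon_{|B|}}-\ell n^{-2/3}. \tag{A.3}$$
This implies regularity.

The staircase property gives (A.3) at the root. If $|B|=1$, then $D_B$ does not depend on the cell. A cut outside $B$ does not change $D_B$.

So let $|B|\ge2$ and $\epsilon=\epsilon_{|B|}$, and suppose that $t=t^\ell$ is cut at $(j,u)$ with $j\in B$. Write $t'=t^{\ell+1}$. There are three cases.

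*Case 1: $\omega_j(t)>n^{-1/2+\epsilon}$.* The function $g_{B,j}$ is unchanged by a cut on $j$. By (5), $D_B(t')\ge\omega_j(t)>n^{-1/2+\epsilon}$.

*Case 2: $u$ is within $n^{-3/4}$ of an end of $t_j$.* Since $|t'|\ge n^{-\theta}$, the path follows the larger daughter. The side loses a fraction at most $n^{-3/4+\theta}$. So each $g_{B,i}$ changes by at most $Cn^{-3/4+\theta}\le n^{-2/3}$.

*Case 3: neither of the above.* By Lemma 4, $u$ is farther than $n^{-\epsilon_s}\ge n^{-\epsilon}$ from both ends. By Lemma 5, (A.2) applies with $w=n^{-10\epsilon}$. Since $\epsilon_{|B|-1}=(10r+12)\epsilon$, the induction hypothesis gives
$$D_B(t')\ge cn^{-10(r+1)\epsilon}\,n^{-1/2+\epsilon_{|B|-1}}=cn^{-1/2+2\epsilon}\ge n^{-1/2+\epsilon}.$$

This proves (A.3). ∎

### A.3. Proof of Proposition 1 when $\gamma_0<1$

Condition on the sample, on the randomization of the first $\ell$ levels, and on $t^\ell=t$. Suppose that $\mathcal E$ holds and $t$ is regular. Then $X$ is uniform on $t$, and the later column sets are independent of it. We show that, with probability bounded below, all relevant sides are halved within a bounded number of levels.

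Put $B_1=S$. Recursively, let $j_i\in B_i$ attain $D_{B_i}(t)$, and put $B_{i+1}=B_i\setminus\{j_i\}$. The function $g_i=g^t_{B_i,j_i}$ depends on $x_{j_1},\dots,x_{j_i}$. By Lemma 1(2),
$$\sup_t|g_i|\ge cn^{-1/2+\epsilon_s-r\theta}.$$
By Lemma 1(3), there is a constant $\eta>0$ such that, with probability at least $1/2$,
$$|g_i(X)|\ge\eta\sup_t|g_i|\qquad\text{for all }i\le s. \tag{A.4}$$
By Lemma 1(1), we can fix an integer $T$, with $(1-\beta)^T\le\frac12$, that has the following property. If each argument of $g_i$ moves within $t$ by at most a fraction $(1-\beta)^T$ of its side, then $g_i$ changes by at most $\frac\eta2\sup_t|g_i|$.

Divide the next $sT$ levels into $s$ stages of length $T$. Consider the event that $\Theta\cap S=\{j_i\}$ throughout stage $i$, for every $i$. As $p\to\infty$,
$$P(\Theta\cap S=\{j\})\to\gamma_0(1-\gamma_0)^{s-1}>0 .$$
So this event and (A.4) hold together with probability at least a constant $\pi>0$.

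On their intersection, we claim that every cut in stage $i$ is on $j_i$ and gives each daughter a fraction at least $\beta$. Suppose that this is true up to a cell $t'$ in stage $i$. Then $|t'|\ge\beta^{sT}n^{-\theta}$, so $t'$ is large. Its sides $j_{i+1},\dots,j_s$ are those of $t$. Its sides $j_1,\dots,j_{i-1}$ contain the coordinates of $X$ and have relative length at most $(1-\beta)^T$.

The derivative $(\mu_{j_i}^{t'})'(X_{j_i})$ is the average of $g_i(\cdot,X_{j_i})$ over the latter sides. Its absolute value is therefore at least $\frac\eta2\sup_t|g_i|$. By (3),
$$\omega_{j_i}(t')\ge cn^{-1/2+\epsilon_s-(r+1)\theta}\ge n^{-1/2+C_0\theta}.$$
Lemma 2 now proves the claim for the cut at $t'$.

Thus $\Delta_{\ell+sT}\le\Delta_\ell/2$ with conditional probability at least $\pi$. Let $e_\ell$ be the expectation of $\Delta_\ell$ restricted to the event that $\mathcal E$ holds and $t^0,\dots,t^\ell$ are regular. We have shown that $e_{\ell+sT}\le(1-\pi/2)e_\ell$ whenever $\ell+sT\le k_0$. By Proposition 2 and the monotonicity of $\Delta_k$,
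$$E\Delta_k\le Ce^{-c\min(k,k_0)}+Cn^{-c}.$$
For $k\le\log_2n$ this is at most $Ce^{-c'k}$. ∎

### A.4. Proof of Proposition 1 when $\gamma_0=1$

Fix the sample and the marks, and assume that $\mathcal E$ holds. Only $X$ is now random.

Put $G(t)=\max_{j\in S}\omega_j(t)$. The staircase property gives $G(t^0)>0$. Choose $k_1=\lfloor c\log n\rfloor$, with $c$ so small that $\beta^{k_1}\ge n^{-\theta}$ and $c_0^{k_1}G(t^0)\ge n^{-1/4}$. By induction, Lemma 2 applies at every cell of level less than $k_1$. Every such cell $t$ is cut on some $j\in S$, with both fractions at least $\beta$, and each daughter $t'$ satisfies
$$\omega_j(t')\ge c_0G(t). \tag{A.5}$$
We consider only levels up to $k_1$. It remains to show that no feature waits too long between cuts.

Define the local quantity
$$\delta_B(t)=\max_{j\in B}|t_j|\sup_t|g^t_{B,j}| .$$
Say that $t$ is *$(B,\delta)$-charged* if $\delta_{B'}(t)\ge\delta$ for all $B'$ with $B\subset B'\subset S$. By the staircase property, the root is $(B,\delta)$-charged for all nonempty $B$, with a constant $\delta>0$. By (5) and (A.5), a daughter produced by cutting $t$ on a feature of $B$ is $(B,c_0G(t))$-charged.

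We prove two statements for each nonempty $B$. In both, $t$ is any $(B,\delta)$-charged cell of the tree, $\lambda\ge0$, and probabilities are conditional on $X\in t$. Call a cell $t'$ *low* if $G(t')\le\delta e^{-\lambda}$.

- **(P$_B$)** The probability that the path goes from $t$ to a low cell with no cut in $B$ is at most $Ce^{-c\lambda}$.
- **(Q$_B$)** For some constant $c'>0$, the probability that it goes from $t$ to a low cell with fewer than $c'\lambda$ cuts in $B$ is at most $Ce^{-c\lambda}$.

*(P$_B$) implies (Q$_B$).* Break the path into segments, starting a new one after each cut in $B$. Put $d_0=\delta$. Let $\xi_i$ be the maximum of $\log^+(d_i/G)$ over the cells of segment $i$, or zero if that segment does not exist. Put $d_{i+1}=c_0d_ie^{-\xi_i}$.

Segment $i$ starts at a $(B,d_i)$-charged cell. By (P$_B$), $E(e^{c\xi_i}\mid\text{earlier segments})\le C$ for a suitable $c>0$. A low cell in the first $l$ segments forces
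$$\sum_{i<l}\xi_i+l\log(1/c_0)\ge\lambda .$$
By Markov's inequality, this has probability at most $C^le^{-c\lambda}$. Take $l=\lceil c'\lambda\rceil$ with $c'$ small.

*Proof of (P$_B$), by downward induction on $|B|$.* If $B=S$, no cut is allowed, and $G(t)\ge c\delta_S(t)\ge c\delta$ by (3). So (P$_S$) holds.

Now let $A=S\setminus B$ be nonempty. We may assume that $\lambda$ is large. Apply (Q$_{B\cup\{i\}}$) for each $i\in A$. Outside an event of probability $Ce^{-c\lambda}$, a low cell $t'$ reached with no cut in $B$ is preceded by at least $c'\lambda$ cuts on every $i\in A$. Its $A$-sides then have relative length at most $e^{-\beta c'\lambda}$, and its $B$-sides are those of $t$.

Let $j\in B$ and $x^*\in\bar t$ attain $\delta_B(t)$. Let $H$ be $g^t_{B,j}$ on $t_A$, with $x_j=x_j^*$ fixed. Then $\|H\|\ge\delta/|t_j|$. Fix $0<c''<\min(\frac12,\beta c')$. By Lemma 1(3),
$$|H(X_A)|\ge e^{-c''\lambda}\|H\|$$
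outside an event of probability $Ce^{-c\lambda}$. By Lemma 1(1), the average of $H$ over $t'_A$ differs from $H(X_A)$ by at most $Ce^{-\beta c'\lambda}\|H\|$. This average equals $(\mu_j^{t'})'(x_j^*)$. Hence (3) gives
$$G(t')\ge\omega_j(t')\ge c\delta e^{-\lambda/2}>\delta e^{-\lambda}.$$
This contradicts that $t'$ is low, and proves (P$_B$).

To finish, let $1\le\ell\le k_1$. Some feature $i$ receives at least $\ell/s$ of the first $\ell$ cuts. At the cell $t'$ where the last of these is made, (A.5) gives
$$G(t')\le C|t'_i|\le C(1-\beta)^{\ell/s-1}.$$
Apply (Q$_{\{j\}}$) at the root, with $\lambda$ proportional to $\ell$. For $\ell$ above a constant, each $j\in S$ is then cut at least $c\ell$ times by level $\ell$, except with probability $Ce^{-c\ell}$.

Therefore $E\Delta_k\le Ce^{-c\min(k,k_1)}+n^{-10}\le Ce^{-c'k}$. ∎

### A.5. Proof of Theorem 2

For $j\in B$, grow a second tree with the same randomization, ignoring the features in $B\setminus\{j\}$. Given the responses and the columns in $S\setminus B$, column $j$ and the $p-s$ irrelevant columns are i.i.d. uniform. The construction is symmetric in these $p-s+1$ features, and a path contains at most $\min(k,n)$ cuts. So, given the responses, the path of $X$ in this tree cuts $j$ with probability at most $\min(k,n)/(p-s+1)$.

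If the original path cuts a feature of $B$, and the first such feature is $j$, then the path in the second tree also cuts $j$. If it cuts no feature of $B$, then the prediction equals that of the tree which ignores all of $B$.

Let $\hat m_0$ be the forest made of the latter trees. Every prediction is bounded by $\max_i|y_i|$, so Jensen's inequality gives
$$E\big(\hat m(X)-\hat m_0(X)\big)^2\le4E\max_iy_i^2\cdot\frac{|B|\min(k,n)}{p-s+1}. \tag{A.6}$$
Since $\hat m_0(X)$ does not depend on $X_B$, its risk is at least $\|m-m_{S\setminus B}\|_2^2$. The triangle inequality gives the bound.

If $Y$ takes two values, its conditional law is determined by its conditional mean. For $j\notin S^*$ we have $m_{S^*\cup\{j\}}=m_{S^*}$. Hence $X_j$ is independent of $(Y,X_{S^*})$. ∎

### A.6. Proof of Theorem 3

It suffices to consider trees that use the whole sample, after decreasing $a$ if necessary. Put $B=S\setminus S^*$. Fix a small $\theta$ and take $\tau_0\le\theta/2$.

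Work on the event where $\mathcal E$ holds, $|t^k|\ge n^{-\theta}$, the second assertion of Lemma 3 holds, and Lemma 6 holds at depth $k$ for the weights $1$ and $y_i$. By (A.1), this event has probability $1-O(n^{-c})$.

We claim that every cut in $B$ along the path is within $n^{-3/4}$ of an end of its side. Suppose that this is true before the cell $t$. The path has followed the larger daughter at each such cut, so every $B$-side of $t$ contains $[kn^{-3/4},1-kn^{-3/4}]$.

If these sides were $[0,1]$, then $\mu_j^t$ would be almost everywhere constant for each $j\in B$, because $j$ is not visible from $S^*$. Since $m$ is bounded, it follows that $Z^*(j,u)\le C\sqrt n\,kn^{-3/4}\le1$.

A cut farther than $n^{-3/4}$ from both ends has daughters of volume at least $n^{-3/4-\theta}$. By (B.1) below, it satisfies
$$Z(j,u)\le1+C\sqrt{(k+1)\log(np)}\le\big(C\sqrt{\tau_0}+o(1)\big)\log n .$$
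For small $\tau_0$ this is less than $c_1\log n$. By Lemma 3 such a cut is not selected, which proves the claim.

Let $X'$ be $X$ with its $B$-coordinates resampled. By the claim, $X$ and $X'$ lie in the same end cell with probability $1-O(n^{-c})$. Since $E\max_iy_i^4=O(\log^4n)$, the Cauchy–Schwarz and Jensen inequalities give $E(\hat m(X)-\hat m(X'))^2\to0$.

Finally, $\hat m(X')$ does not depend on $X_B$, so $E(\hat m(X')-m(X))^2\ge\|m-m_{S^*}\|_2^2$. ∎

### A.7. Proofs of Corollaries 1 and 2

In Corollary 1, statement 1 implies statement 3 by Theorem 1, and statement 3 implies statement 2. If statement 1 fails, then $m\ne m_{S^*}$, so Theorem 2 or Theorem 3 shows that statement 2 fails.

For Corollary 2, replace the columns in $B=S\setminus S^*$ by fresh uniform variables. The new sample follows a binary model whose regression function $m_{S^*}$ is analytic and has the staircase property. By Theorem 1, its forest has risk at most $Ce^{-ck}$. If $S^*$ is empty, Lemma 7 alone gives this.

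Both samples satisfy the hypothesis of Theorem 2, and they have the same forest $\hat m_0$. Applying (A.6) twice completes the proof. ∎

## B. Proofs of the lemmas

### B.1. Proof of Lemma 1

The family $\mathcal H$ is a finite union of families $H_\lambda(u)$. Here $u\in[0,1]^d$, the parameter $\lambda\in[0,1]^{2s}$ lists the endpoints of the box, and $H$ is jointly analytic near the compact set of all $(u,\lambda)$.

Let $\Omega$ be a thin closed complex box containing $[0,1]^d$ in its interior, chosen so that $H$ is holomorphic near $\Omega\times[0,1]^{2s}$. We first show that
$$\sup_\Omega|H_\lambda|\le C\|H_\lambda\|\qquad\text{for all }\lambda .$$

We use the curve selection lemma [2, 14]: a point in the closure of a bounded subanalytic set is the value at $0$ of a real analytic curve that lies in the set for small positive times. The set
$$\{(\lambda,\eta):\ 0<\eta<1,\ \|H_\lambda\|<\eta\sup_\Omega|H_\lambda|\}$$
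is subanalytic. If the inequality failed, there would be an analytic curve $(\lambda(z),\eta(z))$ in this set for small $z>0$, with $\eta(0)=0$.

Expanding in $z$ gives $H_{\lambda(z)}=z^l(H_*+O(z))$ uniformly on $\Omega$, for some integer $l$ and some holomorphic $H_*\not\equiv0$. By the identity theorem $\|H_*\|>0$. So the ratio $\|H_{\lambda(z)}\|/\sup_\Omega|H_{\lambda(z)}|$ has a positive limit, contradicting $\eta(z)\to0$.

By Montel's theorem, the normalized functions $H/\|H\|$ form a relatively compact family. Its limit points are analytic and have norm one. We now derive the five properties.

1. This follows from Cauchy's estimate.

2. For $\rho=1/2$ it follows from compactness and the identity theorem. Since $\mathcal H$ is closed under restriction, we may iterate $\lceil\log_2(1/\rho)\rceil$ times.

3. Divide the cube into a fixed, sufficiently large number $M$ of congruent subcubes. By part 1, $|H|\ge\|H\|/2$ throughout one of them. By part 2, $\sup|H|\ge c\|H\|$ on each of the others. After $l$ iterations, the set $\{|H|<c^l\|H\|/2\}$ has measure at most $(1-1/M)^l$.

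4. A nonconstant continuous function has different averages on the two sides of some point. Compactness makes the bound uniform.

5. By compactness and Hurwitz's theorem, $H$ has a bounded number of zeros in $[0,1]$. So $\Phi$ is monotone on each of boundedly many intervals. In each interval, select the point $z$ that minimizes $|\Phi-y|$. For $u$ in that interval, parts 4 and 2 give
$$|\Phi(u)-y|\ge|\Phi(u)-\Phi(z)|\ge c|u-z|\sup_{[z,u]}|H|\ge c|u-z|^{r+1}\|H\| .\qquad∎$$

### B.2. Proofs of Lemmas 6, 7 and 2

*Lemma 6.* By treating positive and negative parts separately, assume that $w_i\ge0$. Every admissible box lies between two boxes with endpoints in $n^{-1}\mathbb Z$ whose volumes differ by at most $2(k+1)/n$. There are at most $e^{CL}$ such grid boxes. Apply Bernstein's inequality to each and take a union bound. ∎

In particular, there is a constant $C_1$ such that, when $n|t|\ge C_1L$, the number of observations in $t$ is $n|t|(1+O(\sqrt{L/(n|t|)}))$ and $\bar y_t-m_t=O(\sqrt{L/(n|t|)})$.

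*Lemma 7.* On $\mathcal E$, every end cell satisfies $|t|(\bar y_t-m_t)^2=\tilde O(1/n)$. This follows from the preceding estimate if $n|t|\ge C_1L$, and from $|\bar y_t|\le\log^2n$ otherwise. Sum over the at most $2^k$ end cells. By the Cauchy–Schwarz inequality, the complement of $\mathcal E$ contributes $O(n^{-4})$. ∎

*Lemma 2.* We have $Z=\sqrt{N_LN_R/N}\,|\bar y_{t'}-\bar y_{t''}|$. The estimates above therefore give
$$|Z-Z^*|\le C\sqrt L\qquad\text{if }n\min(|t'|,|t''|)\ge C_1L. \tag{B.1}$$
Otherwise $\min(N_L,N_R)\le CL$, and both $Z$ and $Z^*$ are $\tilde O(1)$. This proves the first assertion.

Any real threshold with $N_LN_R>0$ divides the sample in the same way as some admissible threshold. So, by (3), the selected cut satisfies
$$Z^*\ge c\sqrt{n|t|}\,\omega-\tilde O(1)\ge\tfrac c2\sqrt{n|t|}\,\omega,$$
provided that $C_0$ is large. Its feature $j$ must belong to $S$. By (4),
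$$\sqrt{\min(q,1-q)}\;\omega_j(t)\ge c\omega/2 .$$
Since $\omega_j(t)\le\omega$, both $\min(q,1-q)$ and $\omega_j(t)/\omega$ are bounded below by constants.

Finally, $\mu_j^{t'}=\mu_j^t$ for either daughter $t'$. Lemma 1(2) and (3) then give $\omega_j(t')\ge c\,\omega_j(t)$. ∎

### B.3. Proof of Lemma 3

We may assume that $a\le1/4$. Fix a level and condition on its column set. Fix a set $T$ of at most $k_0$ features, and condition also on the responses and on the columns in $T\cup S$.

Boxes that restrict only features in $T$ select at most $(n+1)^{2k_0}$ subsets of the sample. Consider one such subset, of size $N\ge n^{1-3\theta}$, with
$$\max|y_i|\le\log^2n,\qquad \sum(y_i-\bar y)^2\ge N/(2K).$$
On $\mathcal E$, every large cell selects a subset with these properties.

At least $\gamma_0p/2$ offered columns lie outside $T\cup S$, and they are independent and uniform. For each of them, $W(1/2)$ is a Rademacher sum with variance at least $N/(8K)$, and $Z(j,1/2)\ge2|W(1/2)|/\sqrt N$. By the Berry–Esseen theorem, this column has $Z\ge\sqrt{a\log n/(2K)}$ with probability at least $n^{-2a/3}$.

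Since $p\ge n^a$, the probability that none of these columns does so is at most $\exp(-cp^{1/3})$. There are at most $\exp(C\log^2p)$ choices of the level, of $T$ and of the subset. A union bound proves the first assertion.

For the second assertion, call an observation extreme if $|y_i|>a\log n/(3K)$. Given $x_i$, this has probability at least $n^{-a/3}$. By Lemma 6, with probability $1-O(n^{-10})$, every large cell has $|\bar y_t|\le C$ and a fraction at least $n^{-a/2}$ of extreme observations.

For a subset with these properties, each fresh column attains its maximum at an extreme observation with probability at least $n^{-a/2}$. Cutting off that observation gives
$$Z\ge|y_i-\bar y|\ge a\log n/(4K).$$
The same union bound applies. ∎

### B.4. Resampling a slab

Fix $j\in S$ and an open interval $J\subset[0,1]$, and let $Q$ be the kernel in Condition 3. On an enlarged probability space, declare some observations *free*, independently across observations, in such a way that
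$$P(y_i\in dy,\ i\text{ free}\mid x_i)=Q(dy\mid x_{i,-j})\,1\{x_{ij}\in J\}.$$
An observation with $x_{ij}\in J$ that is not free is called *bound*. Given $x_i$, this has probability at most $K|J|$.

Let $\mathcal G_J$ be generated by $X$, the column sets, the marks, the set of free observations, and the whole sample except the values $x_{ij}$ for free $i$. Given $\mathcal G_J$, these omitted values are i.i.d. uniform on $J$.

**Lemma 8.** *Fix $\ell\le k_0$. Let $\mathcal J$ be a finite family of open intervals that covers no point more than $M_0$ times. To each cell $t$ assign a subfamily $\mathcal J(t)$ of at most $M_0$ intervals contained in $t_j$. Let $E(t,J)$ be events such that $P(E(t,J)\mid\mathcal G_J)\le\pi$ whenever $t$ is a $\mathcal G_J$-measurable cell with $J\in\mathcal J(t)$. Then*
$$P\big(E(t^\ell,J)\text{ occurs for some }J\in\mathcal J(t^\ell)\big)\le(k_0+1)M_0\pi .$$

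*Proof.* Let $t^\ell_J$ be the cell of $X$ at level $\ell$ when all cuts $(j,u)$ with $u\in J$ are forbidden. Moving free observations within $J$ changes neither the permitted cuts nor their criteria. By induction on the level, $t_J^\ell$ is therefore $\mathcal G_J$-measurable.

If the actual path has no cut $(j,u)$ with $u\in J$ before level $\ell$, then $t^\ell_J=t^\ell$. This is the case whenever $J\in\mathcal J(t^\ell)$. So the probability in question is at most
$$\pi\,E\,\#\{J:\ J\in\mathcal J(t_J^\ell)\}.$$
An interval counted here either contains one of the at most $k_0$ earlier thresholds of the actual path, or belongs to $\mathcal J(t^\ell)$. There are at most $(k_0+1)M_0$ such intervals. ∎

For a cell $t$ and intervals $I\subset J\subset t_j$, define
$$F(I)=\sum_{\text{free }i\text{ in }t}(y_i-\bar y_t)\Big(1\{x_{ij}\in I\}-\frac{|I|}{|J|}\Big),\qquad V=\sum_{\text{free }i\text{ in }t}(y_i-\bar y_t)^2 .$$
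Also put $\rho=|t|/|t_j|$ and $\alpha=1+\sqrt n\,\omega_j(t)$.

Below we use at most $n^2$ intervals $J$, all with $n^{-3/4}\le|J|\le n^{-\epsilon_s/3}$. For each of them we add to $\mathcal E$ the conclusion of Lemma 6 for the weights $1\{i\text{ bound}\}$ and $y_i1\{i\text{ bound},\,|y_i|\le\log^2n\}$. For these weights we may take $v=K|J|$ and $\kappa=\log^2n$.

**Lemma 9.** *On $\mathcal E$, let $t$ be a large cell of level at most $k_0$. For every interval $I\subset t_j$,*
$$W(I)=\tilde O\big(\sqrt{n|I|}+\alpha\sqrt n\,|I|+1\big). \tag{B.2}$$
*For $I\subset J\subset t_j$,*
$$W(I)-F(I)=\tilde O\Big(\sqrt{n|I|}\,\Big\{\sqrt{|J|}+\sqrt{|I|/|J|}+\alpha\sqrt{|I|}\Big\}+1\Big), \tag{B.3}$$
*and*
$$cn\rho|J|\le V\le Cn\rho|J|. \tag{B.4}$$

*Proof.* If $W(I)$ is centered at $m_t$ instead of $\bar y_t$, its population counterpart is $n\rho\int_I(\mu_j^t-m_t)$. This is at most $n|I|\omega_j(t)$ in absolute value. Lemma 6 and $\bar y_t-m_t=\tilde O(n^{-1/2})$ now give (B.2).

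Let $\nu=|I|/|J|$, and let $W_{\rm bd}$ be the part of $W$ that comes from bound observations. Then
$$W(I)-F(I)=\big\{W_{\rm bd}(I)-\nu W_{\rm bd}(J)\big\}+\nu W(J).$$
The last term is controlled by (B.2).

For the term in braces, treat the centering $\bar y_t$ as a bounded constant. This is legitimate because the expression is linear in it. Free observations are uniform on $J$, so they contribute zero to the population counterpart of $W(I)-\nu W(J)$. The population counterpart of the braces is therefore
$$n\rho\Big(\int_I\mu_j^t-\nu\int_J\mu_j^t\Big)=O\big(n|I|\omega_j(t)\big).$$
By Lemma 6 for the bound observations, the deviation from this value is $\tilde O(\sqrt{n|I||J|}+1)$. This proves (B.3).

Finally, Conditions 2 and 3 and Lemma 6 show that the sum of $(y_i-\bar y_t)^2$ over all observations in $t$ with $x_{ij}\in J$ has exact order $n\rho|J|$. The bound observations contribute $\tilde O(n|J|^2+1)$, which is negligible because $\rho\ge n^{-2\theta}$. This proves (B.4). ∎

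### B.5. Proof of Lemma 4

Work on $\mathcal E$ and on the event of Lemma 3. Fix a level and a feature $j\in S$. We treat cuts near the left endpoint $e$ of $t_j$; the right endpoint is handled in the same way.

Suppose that the large cell $t=t^\ell$ is cut at $(j,u)$ with $\delta\le u-e<2\delta$. Here $\delta$ is one of the $O(\log n)$ dyadic numbers in $[\frac12n^{-3/4},n^{-\epsilon_s}]$.

The cut is unbalanced, so Lemma 2 implies $\alpha=\tilde O(1)$. Also $N_LN_R/N\ge n\rho\delta/2$, so Lemma 3 gives
$$|W(u)|\ge\tfrac{c_1}2\sqrt{n\rho\delta\log n}.$$

Let $\Lambda=\lceil n^\zeta\rceil$, where $\zeta\in(0,\epsilon_s/2]$ is chosen below, and put $h=\delta/\Lambda$. Let $\mathcal J$ consist of the intervals $(ih,\,ih+\Lambda\delta)\subset[0,1]$, for integers $i$. They cover each point at most $\Lambda^2$ times.

For a large cell, let $\mathcal J(t)$ consist of the one interval $J$ whose left endpoint $e'$ lies in $[e,e+h)$. It is contained in $t_j$, because $\Lambda\delta\le2n^{-\epsilon_s/2}$. For other cells let $\mathcal J(t)$ be empty.

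For some integer $l\le2\Lambda$, the interval $I_l=(e',e'+lh)$ differs from $[e,u)$ by two intervals of length at most $h$. By (B.2), (B.3) and $\Lambda^2\delta\le4$,
$$W(u)-F(I_l)=\tilde O\big(\sqrt{n\delta/\Lambda}\big).$$
For $\theta$ small relative to $\zeta$, this is $o(\sqrt{n\rho\delta})$. Hence
$$\max_{l\le2\Lambda}|F(I_l)|\ge\tfrac{c_1}4\sqrt{n\rho\delta\log n}. \tag{B.5}$$

Let $E(t,J)$ be the event that (B.4) and (B.5) hold and $\max_i|y_i|\le\log^2n$. For a $\mathcal G_J$-measurable cell, the first and last of these conditions are $\mathcal G_J$-measurable.

When they hold, $F(I_l)$ is, given $\mathcal G_J$, a sum of independent centered terms bounded by $2\log^2n$. Its variance is at most $2V/\Lambda\le Cn\rho\delta$. Since $n\rho\delta\ge n^{1/5}$, Bernstein's inequality gives
$$P(E(t,J)\mid\mathcal G_J)\le C\Lambda n^{-c_2},$$
where $c_2>0$ depends on neither $\zeta$ nor $\theta$.

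Apply Lemma 8, and sum over levels, features, ends and scales. The total probability is $\tilde O(n^{3\zeta-c_2})$. Take $\zeta=\min(\epsilon_s/2,c_2/4)$, and then take $\theta$ small. ∎

### B.6. Proof of Lemma 5

Put
$$d=n^{-2\epsilon},\qquad h=d^4,\qquad M=\lceil d^{-1/4}\rceil .$$
Let $\mathcal J$ consist of the open intervals in $[0,1]$ of length $d$ whose left endpoints are multiples of $d/3$. For a large cell $t$, let $\mathcal J(t)$ consist of those that lie in $t_j$ and whose closed middle third meets $\mathcal Z(t)$. For other cells let it be empty. Lemma 8 applies with a constant $M_0$.

Work on $\mathcal E$, and suppose that a cut of the excluded kind is made at $t=t^\ell$. Then $|u-z|\le d^5$ for some $z\in\mathcal Z(t)$, and $z$ lies in the middle third of some $J\in\mathcal J(t)$. Moreover, $\alpha\le2d^{-1/2}$.

We compare $u$ with the thresholds $u'=z\pm lh$ for $1\le l\le M$. All of them lie in $J$. At $u$, both $N_L$ and $N_R$ are at least $cn^{1-\epsilon-2\theta}$, and moving to $u'$ changes them by $\tilde O(nMh)$. By (B.2), $W(u)=\tilde O(\alpha\sqrt n)$. The inequality $Z(j,u')\le Z(j,u)$ therefore gives
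$$|W(u')|\le|W(u)|+\tilde O(\alpha\sqrt n\,Mh\,n^\epsilon)=|W(u)|+\sqrt{nh}\;\tilde O(d^{3/4}).$$
Also by (B.2),
$$W(u)-W(z)=\sqrt{nh}\;\tilde O(d^{1/2}).$$

Let $\sigma\in\{-1,1\}$ be the sign of $W(u)$. Adding the inequalities for $z+lh$ and $z-lh$ yields
$$\sigma\big\{W((z,z+lh))-W((z-lh,z))\big\}\le\sqrt{nh}\;\tilde O(d^{1/2}).$$
By (B.3), replacing $W$ by $F$ on these two intervals costs
$$\sqrt{nh}\;\tilde O\big(\sqrt{Md}+M\sqrt{h/d}+\alpha M\sqrt h\big)+\tilde O(1)=\sqrt{nh}\;\tilde O(d^{3/8}).$$

Define the mirrored differences
$$\eta_i=F\big((z+(i-1)h,\,z+ih)\big)-F\big((z-ih,\,z-(i-1)h)\big),\qquad i\le M .$$
We have shown that
$$\sigma(\eta_1+\dots+\eta_l)\le\lambda\quad\text{for all }l\le M,\qquad\text{where }\lambda=n^{C\theta}d^{3/8}\sqrt{nh}. \tag{B.6}$$

Let $E(t,J)$ be the event that (B.4) holds, that $\max_i|y_i|\le\log^2n$, and that (B.6) holds for some sign $\sigma$ and some $z\in\mathcal Z(t)$ in the middle third of $J$. We bound its conditional probability for a $\mathcal G_J$-measurable cell. The first two conditions are $\mathcal G_J$-measurable, so assume that they hold. Fix $\sigma$ and $z$.

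The free positions are i.i.d. uniform on $J$. Interchanging intervals of length $h$ therefore preserves their law. It follows that the conditional law of $(\eta_1,\dots,\eta_M)$ is invariant under permutations and under changes of sign of any coordinates.

For a vector with these symmetries, Sparre Andersen's theorem [13] states that all partial sums are strictly negative with probability at most $4^{-M}\binom{2M}M\le M^{-1/2}$. Ties are allowed in this inequality, as one sees by adding a small continuous symmetric perturbation.

If (B.6) holds and the signed partial sums are not all negative, then $|\eta_1+\dots+\eta_l|\le\lambda$ for some $l$. Given $\mathcal G_J$, this partial sum is a sum over the free observations of independent centered terms bounded by $2\log^2n$. Its variance is $2lhV/d\ge cn\rho h$. By the Berry–Esseen theorem, it lies in $[-\lambda,\lambda]$ with probability at most
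$$C(\lambda+\log^2n)/\sqrt{n\rho h}=\tilde O(d^{3/8}).$$
Consequently,
$$P(E(t,J)\mid\mathcal G_J)\le C\big\{M^{-1/2}+M\,\tilde O(d^{3/8})\big\}=\tilde O(d^{1/8}).$$

Lemma 8 and a sum over the levels bound the probability of an excluded cut by $\tilde O(n^{-\epsilon/4})+n^{-10}$. For small $\theta$ this is $O(n^{-c})$. ∎
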